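\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\cell}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Admissible chains on projective varieties and dual cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety, $\bH$ a strict normal crossing divisor on $X$, and $U$ the complement of a closed semi-algebraic subset $D$. A semi-algebraic chain is called $\delta$-\emph{admissible} when, inside $U$, the chain and its boundary meet every intersection of components of $\bH$ in at most the expected dimension. Such chains can be intersected with the components of $\bH$, and this leads to a complex $AC^*(U,\bH)$. The subject of this paper is Kimura's isomorphism (\cite{Ki}, Theorem 2.17)
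\[H^j(AC^*(U,\bH))\simeq H^j(U,\bH;\ZZ),\]
on which his description of the Abel-Jacobi map for higher Chow cycles is based. We give an elementary proof, with integer coefficients and with no condition on the position of $D$.

The idea is the following. A simplex of a barycentric subdivision is a decreasing flag of simplexes, and it is admissible exactly when each of its terms outside $D$ occurs late enough in the flag. The prism which connects a flag to the dual cells keeps some of these terms and moves them one place later, while the terms it inserts are never too early. So one explicit homotopy retracts the $\delta$-admissible chains onto a complex of dual cells, extended up to $D$. On that complex, intersection with a component of $\bH$ is restriction of cochains, and the theorem can be read off.

The proof in \cite{Ki} takes a moving lemma and the basic properties of the face maps from the two appendices of \cite{HKT}. It then sheafifies the chain complexes, proves local exactness by a PL general position theorem, proves fineness by an infinite sequence of subdivisions, and compares Godement resolutions. None of this is used here. Besides elementary simplicial homology we need only the triangulation theorem and the Thom class, both of which enter the definition of $AC^*(U,\bH)$. The properties of the face maps are proved in \S 2, all from one uniqueness statement, and the theorem is proved in \S 3. In \S 4 the same homotopy gives, for arbitrary $D$, the comparison with chains avoiding $\bH$ which is used in the duality theorem of \cite{Ki}. We do not treat the analytic results of \cite{Ki} or their applications.

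The closest earlier work besides \cite{Ki} is that of Elzein and N\'emethi \cite{EN}, who studied the subanalytic version of the same double complex for $D=\emptyset$. In \S II.2 of their paper they identify its columns with the intersection chains of perversity zero, deduce the moving lemma from the theory of Goresky and MacPherson \cite{GM}, and observe that dual cells turn restriction into intersection. They compare the total complex with the homology of $X-\bH$ by means of the real blow-up. The representation of cohomology by dimensionally transverse chains is also the theme of \cite{Go}. The computation of intersection homology from one full triangulation is due to Goresky and MacPherson \cite{GM2}; see also \cite{CST}. Dual cells, their expression as cap products, acyclic carriers and the prism operator are classical (see \cite{Mu}), and the double complex in the proof of Proposition \ref{unique} is a form of Zeeman's \cite{Ze}. What we add is the explicit retraction of Proposition \ref{retraction}, which replaces both general position and intersection homology theory, and the treatment of $D$ by joins, which replaces the sheaves.

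\section{The admissible chains and their faces}

Coefficients are in $\ZZ$, the boundary operator is $\delta$, and $|\ga|$ is the union of the simplexes occurring in a chain $\ga$. Put $m=\dim_{\mathbb C}X$. All other dimensions are real, and $\dim\emptyset=-\infty$. Write $\bH=H_0\cup\dots\cup H_t$. The \emph{faces} are the intersections $H_I=\bigcap_{i\in I}H_i$ for $I\subset\{0,\dots,t\}$, including $H_\emptyset=X$. Throughout, $M=H_I$ denotes a face. It is a closed oriented manifold, possibly empty, of even dimension $n=2m-2\sharp I$. Its fundamental cycle is written $[M]$.

\subsection{Triangulations and the inductive limit}

\begin{theorem}[\cite{BCR}, Theorem 9.2.1]\label{triang}
Given a compact semi-algebraic set $S$ and finitely many semi-algebraic subsets, there are a finite simplicial complex $K$ and a semi-algebraic homeomorphism $|K|\to S$ under which each of the subsets is a union of open simplexes.
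\end{theorem}

By a \emph{triangulation} we mean such a triangulation of $X$ in which $D$ and the $H_i$ are subcomplexes. We identify simplexes with their images in $X$. By Theorem \ref{triang} any two triangulations have a common subdivision. The subdivision operator $\lambda$ is the cellular chain map of the identity of $X$. It preserves supports and fundamental cycles, and it is a quasi-isomorphism on every pair of subcomplexes.

We call $K$ \emph{full} if $D$ and all unions of faces are full subcomplexes, that is, each of them contains every simplex whose vertices it contains. The barycentric subdivision $K'$ of any $K$ is full. Hence the triangulations $K'$ with $K$ full are cofinal.

For a triangulation $L$, let $C_*(M)_L$ be the simplicial chain complex of $M$, and let $C_*(M,D)_L$ be its quotient by the chains in $M\cap D$.

\begin{definition}
A $p$-simplex $s$ of $M=H_I$ is admissible if
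\begin{equation}\label{adm}
\dim\bigl(s\cap(H_J-D)\bigr)\leq p-2(\sharp J-\sharp I)\qquad\text{for all }J\supset I.
\end{equation}
A chain is admissible if all its simplexes are. Simplexes in $D$ are admissible, so this makes sense in $C_*(M,D)_L$. We put
\[AC_*(M,D)_L=\{\ga\in C_*(M,D)_L\mid \ga\text{ and }\delta\ga\text{ are admissible}\}.\]
The inductive limits over $L$ are denoted by $C_*(M,D)$ and $AC_*(M,D)$.
\end{definition}

These are the complexes of \cite{Ki}. Indeed, the triangulations of $M$ induced from $X$ are cofinal by Theorem \ref{triang}, and the further conditions imposed on triangulations in \cite{Ki} only select a cofinal family.

\subsection{The face maps}

We recall the construction. Let $L=K'$ with $K$ full, and let $H=M\cap H_i$ with $i\notin I$. The simplexes of $M$ which meet $H$ form a regular neighborhood $N$, which retracts onto $H$. A \emph{Thom cocycle} is a simplicial $2$-cocycle $T$ on $M$ which vanishes on the simplexes disjoint from $H$ and represents the Thom class of $H$. The latter condition means that its cap product with $[M]$ is the class of $[H]$ in $H_{n-2}(N)$.

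Choose a partial order on the vertices which is total on each simplex, with the vertices in $H$ coming last. The cap product is then given by
\[T\cap[v_0,\dots,v_p]=T([v_0,v_1,v_2])\,[v_2,\dots,v_p]\qquad(v_0<\dots<v_p),\]
and is zero for $p<2$. It commutes with $\delta$, since $T$ is a cocycle of even degree. If $v_2\notin H$ the right hand side vanishes, and otherwise it lies in $H$. Thus we have a chain map $T\cap:C_*(M)_L\to C_{*-2}(H)_L$ such that
\begin{equation}\label{cap}
|T\cap s|\subset s\cap H,\qquad T\cap[M]=[H].
\end{equation}
The equality holds because its two sides are top dimensional cycles of $H$ which are homologous in $N$, hence in $H$. By the inclusion and \eqref{adm}, we obtain a map
\[\partial_i:AC_*(M,D)_L\to AC_{*-2}(H,D)_L.\]
We will see that \eqref{cap} determines $\partial_i$. The following fact is the topological input both here and in \S 3.

\begin{lemma}\label{local}
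Let $\si\subset M$ be a simplex of some triangulation, and let $C^*_\si$ be the complex of simplicial cochains of $M$ which vanish on the simplexes not containing $\si$. Then $C^*_\si$ has cohomology only in degree $n$, and $u\mapsto u([M])$ induces $H^n(C^*_\si)\simeq\ZZ$.
\end{lemma}

\begin{proof}
Let $x$ be the barycenter of $\si$. By radial projection, the simplexes not containing $\si$ form a deformation retract of $M-x$. So $C^*_\si$ computes $H^*(M,M-x)$, and $M$ is an oriented $n$-manifold.
\end{proof}

Let $L_1$ be a subdivision of $L$, and let $H\subset M$ now be any face, of real codimension $r$. Call a homomorphism $\psi:C_*(M)_L\to C_{*+k}(H)_{L_1}$ \emph{local} if $|\psi(s)|\subset s$ for every simplex $s$.

\begin{proposition}\label{unique}
Two local chain maps $C_*(M)_L\to C_{*-r}(H)_{L_1}$ which agree on $[M]$ induce the same map $AC_*(M,D)_L\to C_{*-r}(H,D)_{L_1}$.
\end{proposition}

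\begin{proof}
The groups $E_k$ of local homomorphisms of degree $k$ form a complex with differential $\psi\mapsto\delta\psi-(-1)^k\psi\delta$, and $\psi\mapsto\psi([M])$ is a chain map $\mathrm{ev}:E_*\to C_{n+*}(H)_{L_1}$. For a simplex $\tau\subset H$ of $L_1$, let $\si(\tau)$ be the smallest simplex of $L$ containing it. The coefficient of $\tau$ in $\psi(\,\cdot\,)$ is a cochain, and locality says precisely that this cochain belongs to $C^*_{\si(\tau)}$. Hence $E_*=\bigoplus_\tau C^*_{\si(\tau)}$ as a group. Filter the source and the target of $\mathrm{ev}$ by $\dim\tau$. On the graded pieces the term $\delta\psi$ disappears, and $\mathrm{ev}$ becomes the direct sum of the maps of Lemma \ref{local}. So $\mathrm{ev}$ is a quasi-isomorphism.

The difference of the two given maps is a cycle of $E_*$ killed by $\mathrm{ev}$. It therefore equals $\delta\psi+\psi\delta$ for some $\psi\in E_{1-r}$. If $s$ is an admissible $p$-simplex, then $\psi(s)$ is a $(p-r+1)$-chain in $s\cap H$, whereas $\dim(s\cap(H-D))\leq p-r$. Thus $\psi(s)$ lies in $D$. It follows that $\delta\psi(\ga)+\psi(\delta\ga)$ lies in $D$ whenever $\ga$ and $\delta\ga$ are admissible.
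\end{proof}

\begin{corollary}
The map $\partial_i$ does not depend on the Thom cocycle or on the order. It commutes with subdivision, and $\partial_i\partial_j=\partial_j\partial_i$.
\end{corollary}

\begin{proof}
By \eqref{cap}, each assertion compares two local chain maps which send $[M]$ to the same fundamental cycle.
\end{proof}

In particular the maps $\partial_i$ pass to the inductive limit.

\begin{definition}
Let $AC^{p,q}=\bigoplus_{\sharp I=p}AC_{2m-2p-q}(H_I,D)$, and put
\[(\partial_{\bH}\ga)_J=\sum_{k=0}^p(-1)^k\partial_{i_k}(\ga_{J-\{i_k\}})\qquad\text{for }J=\{i_0<\dots<i_p\}.\]
We write $AC^*(U,\bH)$ for the total complex, whose differential is $\partial_{\bH}+(-1)^p\delta$.
\end{definition}

\begin{theorem}[Kimura]\label{main}
For every $j$, the group $H^j(AC^*(U,\bH))$ is isomorphic to the singular cohomology group $H^j(U,\bH;\ZZ)$ of the pair $(U,U\cap\bH)$.
\end{theorem}

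\section{The dual cells}

Fix a full triangulation $K$ and orient its simplexes. The simplexes of $K'$ are the \emph{flags}
\[[\si_0,\dots,\si_p],\qquad\si_0\supsetneq\dots\supsetneq\si_p,\quad\si_k\in K.\]
The terms of a flag which lie in a given subcomplex come last. So we may compute all face maps with this order. For a simplex $\si\subset M=H_I$ of $K$, put $c(\si)=2\,\sharp\{i\notin I\mid\si\subset H_i\}$. This is the codimension in $M$ of the smallest face containing $\si$, so that
\begin{equation}\label{codim}
c(\si)\leq n-\dim\si.
\end{equation}

\begin{lemma}\label{late}
A flag $[\si_0,\dots,\si_p]$ of $M$ is admissible if and only if $c(\si_k)\leq k$ whenever $\si_k\not\subset D$.
\end{lemma}

\begin{proof}
The flag is the union of its intersections with the open simplexes $\si_k^\circ$, and the $k$-th intersection has dimension $p-k$. The set $H_J-D$ contains $\si_k^\circ$ if $\si_k\subset H_J$ and $\si_k\not\subset D$, and misses it otherwise. Now compare with \eqref{adm}.
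\end{proof}

\subsection{The complex of extended dual cells}

We give the cochains of $K$ the differential $du=(-1)^q\,u\circ\delta$ for $u\in C^q(K)$, and write $\si^*$ for the characteristic cochain of $\si$. Choose a vertex $g(\si)$ of each $\si\in K$. This defines a simplicial map $g:K'\to K$. For $u\in C^q(K)$ put
\[[\si_0,\dots,\si_p]\cdot u=u\bigl(g[\si_{p-q},\dots,\si_p]\bigr)\,[\si_0,\dots,\si_{p-q}],\qquad P_M(u)=[M]\cdot u,\]
the product being zero for $p<q$. The boundary formula for this cap product is $\delta(s\cdot u)=(\delta s)\cdot u+(-1)^p s\cdot du$. Moreover $T\cap(s\cdot u)=(T\cap s)\cdot u$, because $T$ is evaluated at the front of $s$ and $u$ at the back. Since $n$ is even, these formulas and \eqref{cap} give
\begin{equation}\label{P}
\delta P_M(u)=P_M(du),\qquad T\cap P_M(u)=P_{M\cap H_i}(u),
\end{equation}
where $T$ is a Thom cocycle of $M\cap H_i$ in $M$.

If $\si\not\subset M$, then $P_M(\si^*)=0$. If $\si\subset M$, then $P_M(\si^*)$ is the \emph{dual cell} of $\si$: it is the sum, with coefficients $\pm1$, of all the flags of $M$ of the form
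\begin{equation}\label{dual}
[\tau_0,\dots,\tau_k],\qquad\dim\tau_j=n-j\ \ (0\leq j\leq k),\qquad\tau_k=\si.
\end{equation}
Indeed, let $k=n-\dim\si$ and let $[\tau_0,\dots,\tau_n]$ be a flag of $M$. We have $g[\tau_k,\dots,\tau_n]=\pm\si$ exactly when $\tau_k=\si$ and, for $k\leq j<n$, the simplex $\tau_{j+1}$ is obtained from $\tau_j$ by deleting the vertex $g(\tau_j)$. So each flag \eqref{dual} arises exactly once.

Let $a*b$ denote the concatenation of flags, extended bilinearly. It is defined when every term of $a$ contains every term of $b$, and it is zero if a term is repeated. We allow the empty flag $[\,]$, of dimension $-1$. In the augmented chain complex, where the boundary of a vertex is $[\,]$, we have
\begin{equation}\label{leibniz}
\delta(a*b)=\delta a*b+(-1)^{\dim a+1}a*\delta b.
\end{equation}
The complex $C_*(M,D)_{K'}$ is the quotient of the augmented complex by the flags in $D$, the empty flag included.

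\begin{definition}
For a simplex $\si\not\subset D$ of $K$ and a possibly empty flag $e$ in $\si\cap D$, put
\[\cell\si e_M=P_M(\si^*)*e.\]
Let $G_*(M)\subset C_*(M,D)_{K'}$ be the span of these chains.
\end{definition}

The chains $\cell\si e_M$ with $\si\subset M$ form a basis of $G_*(M)$, since they are non-zero and no two of them share a flag. The others are zero.

\begin{lemma}\label{G}
$G_*(M)$ is a subcomplex of $AC_*(M,D)_{K'}$. With $\delta e$ taken in the augmented complex, we have
\begin{align}
\delta\cell\si e_M&=P_M(d\si^*)*e\pm P_M(\si^*)*\delta e,\label{bd}\\
\partial_i\cell\si e_M&=\cell\si e_{M\cap H_i}.\label{face}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{bd} follows from \eqref{P} and \eqref{leibniz}. As $d\si^*$ involves only simplexes containing $\si$, it shows that $G_*(M)$ is a subcomplex. The terms of a flag \eqref{dual} satisfy $c(\tau_j)\leq j$ by \eqref{codim}, so all chains of $G_*(M)$ are admissible by Lemma \ref{late}. If $\dim\si\leq n-2$, then $T\cap\cell\si e_M=(T\cap P_M(\si^*))*e$, and \eqref{face} follows from \eqref{P}. Otherwise both sides of \eqref{face} vanish, the left because $T\cap\cell\si e_M$ lies in $D$, and the right because $\si\not\subset M\cap H_i$.
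\end{proof}

\subsection{The retraction}

\begin{proposition}\label{retraction}
There is an endomorphism $h_D$ of $C_*(M,D)_{K'}$ of degree one with the following properties.
\begin{enumerate}
\item The map $F=1-\delta h_D-h_D\delta$ takes its values in $G_*(M)$.
\item $h_D$ vanishes on $G_*(M)$.
\item $h_D$ sends admissible chains to admissible chains.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the augmented complex of $M$. For a simplex $\si\subset M$ of $K$, let $A_\si$ be the subcomplex spanned by $[\,]$ and the dual cells $P_M(\tau^*)$ with $\tau\supset\si$. The map $P_M$ identifies $C_\si^{n-*}$ with the part of $A_\si$ in non-negative degrees. By Lemma \ref{local} the homology of this part is $\ZZ$, in degree zero. This part contains a vertex, so the augmentation is onto, and $A_\si$ is acyclic.

By induction on dimension we choose a chain map $f$ of the augmented complex to itself such that
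\[f([\,])=[\,],\qquad f(a)\in A_{\si_p}\quad\text{for }a=[\si_0,\dots,\si_p].\]
This is possible because $A_\tau\subset A_\si$ for $\tau\supset\si$, so that $f(\delta a)$ is a cycle of the acyclic complex $A_{\si_p}$. Write $a_k=[\si_0,\dots,\si_k]$ and $b_k=[\si_k,\dots,\si_p]$, and define the prism
\[h(a)=\sum_{k=0}^p(-1)^kf(a_k)*b_k,\qquad h([\,])=0.\]
Then
\begin{align*}
\delta h(a)&=\phantom{-}\sum_{k=0}^p(-1)^kf(\delta a_k)*b_k-\sum_{k=0}^{p}f(a_k)*\delta b_k,\\
h(\delta a)&=-\sum_{k=1}^p(-1)^kf(\delta a_k)*b_k+\sum_{k=0}^{p-1}f(a_k)*\delta b_k.
\end{align*}
The first line is \eqref{leibniz}. On the right of the second line the terms $f(a_k)*b_{k+1}$ cancel in pairs, and the remaining terms are those of $h(\delta a)$. Adding, we get $\delta h(a)+h(\delta a)=a-f(a)$.

Every flag is uniquely of the form $a*e$, where no term of $a$ and every term of $e$ is contained in $D$. Put
\[h_D(a*e)=h(a)*e.\]
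This is zero on the flags in $D$, so it descends to $C_*(M,D)_{K'}$. When we expand $(\delta h_D+h_D\delta)(a*e)$ by \eqref{leibniz}, the two terms $\pm h(a)*\delta e$ cancel. Hence $F(a*e)=f(a)*e$. If $a=[\si_0,\dots,\si_p]$ is not empty, this is a combination of the chains $\cell\tau e_M$ with $\tau\supset\si_p$. This proves (1).

By \eqref{dual}, every flag occurring in $h_D(a*e)$ has the form
\begin{equation}\label{prism}
[\tau_0,\dots,\tau_k,\si_k,\dots,\si_p]*e,\qquad\dim\tau_j=n-j,\qquad\tau_k\supsetneq\si_k.
\end{equation}
If $a$ occurs in a dual cell, then $\dim\si_k=n-k$ for all $k$, and there is no such flag. This proves (2). In \eqref{prism}, the term $\tau_j$ stands in place $j$, and $c(\tau_j)\leq j$ by \eqref{codim}. The term $\si_j$ has moved from place $j$ to place $j+1$. So (3) follows from Lemma \ref{late}.
\end{proof}

\begin{corollary}\label{moving}
The inclusions $G_*(M)\subset AC_*(M,D)\subset C_*(M,D)$ are quasi-isomorphisms.
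\end{corollary}

\begin{proof}
By (1) and (2), $F$ is a retraction onto $G_*(M)$, and $h_D$ is a homotopy between $F$ and the identity. If $\ga\in AC_*(M,D)_{K'}$, then $h_D\ga$ and
\[\delta h_D\ga=\ga-F\ga-h_D\delta\ga\]
are admissible by (3) and Lemma \ref{G}. So $h_D$ preserves $AC_*(M,D)_{K'}$, and both inclusions
\[G_*(M)\subset AC_*(M,D)_{K'}\subset C_*(M,D)_{K'}\]
are homotopy equivalences. This holds for every full $K$. The subdivision operators are quasi-isomorphisms between the complexes on the right, hence also between those in the middle. Since homology commutes with inductive limits, the assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{face}, the complexes $G_*(H_I)$ form a double subcomplex $G^{*,*}$ of $AC^{*,*}$. Let $B\subset G_{2m-*}(X)$ be spanned by the $\cell\si e_X$ with $\si\not\subset\bH$. By Lemma \ref{G} it is a subcomplex of $\Tot G^{*,*}$. Let $W$ be the subcomplex of $K$ formed by the simplexes disjoint from $D$. We show that there are quasi-isomorphisms
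\begin{equation}\label{zigzag}
C^*(W,W\cap\bH)\ \longleftarrow\ B\ \hookrightarrow\ \Tot G^{*,*}\ \hookrightarrow\ AC^*(U,\bH).
\end{equation}

\emph{The right map.} It is a quasi-isomorphism on each of the finitely many columns, by Corollary \ref{moving}.

\emph{The middle map.} Fix a pair $(\si,e)$, and put $I(\si)=\{i\mid\si\subset H_i\}$. By \eqref{face}, the basis elements $\cell\si e_{H_I}$ with $I\subset I(\si)$ span a complex under $\partial_{\bH}$. Up to a shift it is the augmented cochain complex of the simplex with vertex set $I(\si)$. So it is acyclic unless $I(\si)=\emptyset$, that is, unless $\si\not\subset\bH$. Each row of $G^{*,*}/B$ is a direct sum of these acyclic complexes. Hence $(\Tot G^{*,*})/B$ is acyclic.

\emph{The left map.} Let $R\subset B$ be spanned by the basis elements with $\si\cap D\neq\emptyset$. By \eqref{bd} it is a subcomplex, and $\cell\si{[\,]}_X\mapsto\si^*$ identifies $B/R$ with $C^*(W,W\cap\bH)$. This defines the map. Filter $R$ by $\dim\si$. On the graded pieces only the second term of \eqref{bd} survives. They are therefore direct sums of augmented chain complexes of the subdivided sets $\si\cap D$, up to shift and sign. As $D$ is full, each of these sets is a non-empty simplex. So $R$ is acyclic.

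Finally, every simplex $\si$ of $K$ is the join of $\si\cap D$ and $\si\cap W$. Moving along the lines of these joins deforms $U$ onto $W$ and preserves each $\si-D$. Thus $(W,W\cap\bH)$ is a deformation retract of $(U,U\cap\bH)$, and the left end of \eqref{zigzag} computes $H^*(U,\bH;\ZZ)$. \qed

\section{The chains avoiding the divisor}

We record two consequences of the proof. Let $C^\circ_*\subset C_*(X,D)$ be the complex of the chains whose support does not meet $\bH-D$. These chains are $\delta$-admissible, and by \eqref{cap} the face maps vanish on them.

\begin{corollary}
The inclusion $C^\circ_{2m-*}\to AC^*(U,\bH)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
Let $K$ be full. The part $C^\circ_{K'}$ of $C^\circ_*$ carried by $K'$ is spanned by the flags whose terms outside $D$ are not contained in $\bH$. By \eqref{prism} it is stable under $h_D$, and its intersection with $G_*(X)$ is $B$. So $B\to C^\circ_{K'}$ is a homotopy equivalence. By \eqref{zigzag}, the map $C^\circ_{K'}\to AC^*(U,\bH)$ is then a quasi-isomorphism. Now pass to the limit over $K$.
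\end{proof}

For $D=\emptyset$ and rational coefficients this is in substance Proposition 3.9 of \cite{Ki}. The second consequence concerns the removal of a further closed set, such as the support of a cycle.

\begin{corollary}
Let $D_1\supset D$ be closed and semi-algebraic, put $U_1=X-D_1$, and take $K$ full for both $D$ and $D_1$. Under the isomorphisms given by \eqref{zigzag}, the projection $AC^*(U,\bH)\to AC^*(U_1,\bH)$ induces the restriction map of singular cohomology.
\end{corollary}

\begin{proof}
Let $B_1$, $R_1$ and $W_1$ be the objects attached to $D_1$. Consider a basis element $\cell\si e_X$ of $B$. If $\si\not\subset D_1$, it projects to the basis element of $B_1$ with the same name, which lies in $R_1$ unless $\si\subset W_1$.

For $\si\subset D_1$ with $\si\not\subset\bH$, we claim that $P_X(\si^*)*e$ projects into $R_1$ for every flag $e$ in the boundary of $\si$. If $\dim\si=2m$, this chain lies in $D_1$. Otherwise write $P_X(\si^*)=z*[\si]$. Comparing the flags which do not involve $\si$ in $\delta P_X(\si^*)=P_X(d\si^*)$, we find $z=\pm P_X(d\si^*)$. So the chain is a sum of terms $\pm P_X(\tau^*)*[\si]*e$ with $\tau\supsetneq\si$. If $\tau\not\subset D_1$, such a term is a basis element of $R_1$ up to sign. If $\tau\subset D_1$, it projects into $R_1$ by descending induction on dimension. This proves the claim.

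Thus the projection maps $(B,R)$ to $(B_1,R_1)$, and on the quotients it is the restriction of cochains from $W$ to $W_1$.
\end{proof}

\begin{thebibliography}{GM2}

\bibitem[BCR]{BCR} Bochnak, J., Coste, M. and Roy, M.-F., \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem[CST]{CST} Chataur, D., Saralegi-Aranguren, M. and Tanr\'e, D., \emph{Simplicial intersection homology revisited}, arXiv:2109.00261.

\bibitem[EN]{EN} Elzein, F. and N\'emethi, A., \emph{Topology of algebraic varieties}, arXiv:math/9909008. See also \emph{On the weight filtration of the homology of algebraic varieties: the generalized Leray cycles}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 869--903.

\bibitem[Go]{Go} Goresky, M., \emph{Whitney stratified chains and cochains}, Trans. Amer. Math. Soc. 267 (1981), 175--196.

\bibitem[GM]{GM} Goresky, M. and MacPherson, R., \emph{Intersection homology theory}, Topology 19 (1980), 135--162.

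\bibitem[GM2]{GM2} Goresky, M. and MacPherson, R., \emph{Simplicial intersection homology}, appendix to MacPherson, R. and Vilonen, K., \emph{Elementary construction of perverse sheaves}, Invent. Math. 84 (1986), 403--435.

\bibitem[HKT]{HKT} Hanamura, M., Kimura, K. and Terasoma, T., \emph{Integrals of logarithmic forms on semi-algebraic sets and a generalized Cauchy formula, Part II: generalized Cauchy formula}, arXiv:1604.03216.

\bibitem[Ki]{Ki} Kimura, K., \emph{Semi-algebraic chains on projective varieties and the Abel-Jacobi map for higher Chow cycles}, arXiv:1907.01699. Numbers refer to the arXiv version.

\bibitem[Mu]{Mu} Munkres, J. R., \emph{Elements of algebraic topology}, Addison-Wesley, 1984.

\bibitem[Ze]{Ze} Zeeman, E. C., \emph{Dihomology III. A generalization of the Poincar\'e duality for manifolds}, Proc. London Math. Soc. (3) 13 (1963), 155--183.

\end{thebibliography}

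\end{document}
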